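\documentclass[11pt]{article}
\usepackage[margin=.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}
\usepackage{booktabs,array,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=1pt, parsep=0pt, topsep=3pt, partopsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\LH}{\widehat{\mathscr{L}}}
\newcommand{\GD}{\mathsf{GD}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
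\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{\varkappa}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}

\numberwithin{equation}{section}
\title{The Loopy Polynomial and the $U$-Polynomial:\\
from Linear Relations to Pairs of Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the loopy polynomial and the $U$-polynomial are incomparable on
connected simple graphs. This disproves both implications of the equivalence
conjecture of Kirillov, Nenashev, Shapiro and Vaintrob, and carries their
solution of the Merino--Noble problem from multigraphs to simple graphs. The
examples come from a realization theorem: every homogeneous integer
combination of refined loopy polynomials of simple graphs divides the
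difference of the refined polynomials of two connected simple graphs, with a
cofactor whose Ising specialization is nonzero. For a broad class of
specializations, determination on simple graphs is therefore the same as
linear determination. In particular, the $U$-polynomial, the loopy polynomial,
Tutte's universal $V$-function and the generalized degree polynomial can agree
or differ in all sixteen possible ways, which also answers questions of Crew
and Markstr\"om.

We give an explicit pair of simple graphs on $21$ vertices with equal
$U$-polynomials and distinct loopy polynomials. We also disprove Loebl's
conjecture in the case that motivated it, that of split graphs whose stable
vertices all have degree two.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The loopy polynomial was introduced by Kirillov, Nenashev, Shapiro and
Vaintrob~\cite{KNSV} through a deletion-contraction rule that turns the
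contracted edge into a loop. To compare it with older invariants they defined
a refinement, which is the main object of the present paper.

\begin{definition}[\cite{KNSV}]\label{def:main}
Order the edges of a graph $G$. For a component $T$ of a spanning forest $F$,
let $\eps_F(T)$ count the externally active edges with endpoints in $T$. The
\emph{refined loopy polynomial} of $G$ is
\[
  \LH_G=\sum_{F\in\cF(G)}\ \prod_{T\in c(F)}u_{|V(T)|,\,\eps_F(T)} .
\]
\end{definition}

This polynomial does not depend on the order, and it is equivalent to the
extended $U$-polynomial $U^{\ext}_G$ of Merino and Noble~\cite{MN}. The
$U$-polynomial of Noble and Welsh~\cite{NW}, the loopy polynomial $\LL$ and
Tutte's universal $V$-function $\cV$~\cite{Tu1} are obtained from it by the
substitutions
\begin{equation}\label{eq:three}
  U:\ u_{s,r}\mapsto z_sy^r,\qquad
  \LL:\ u_{s,r}\mapsto x_{s-1+r},\qquad
  \cV:\ u_{s,r}\mapsto v_r ;
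\end{equation}
see~\cite[Section~6.1]{KNSV}. A fourth specialization is equivalent to Crew's
generalized degree polynomial $\GD$~\cite{Crew}, which counts vertex sets by
their size, number of induced edges and number of outgoing edges.

Merino and Noble asked for two loopless graphs with the same $U$-polynomial
and different extended $U$-polynomials. Markstr\"om~\cite{Mar} found no simple
pair on at most ten vertices. A pair of five-vertex multigraphs is given
in~\cite[Theorem~8.15]{KNSV}, where the simple case is left open. That paper
extends the search to eleven vertices, finds that $U$, $\LL$ and $\LH$
separate exactly the same simple graphs in this range, and
conjectures~\cite[Conjecture~8.1]{KNSV} that
\begin{equation}\label{eq:conj}
  \LL_G=\LL_H\quad\Longleftrightarrow\quad U_G=U_H
  \qquad\text{for all simple graphs }G,H .
\end{equation}

We show that both implications in~\eqref{eq:conj} are false, for a general
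reason. Let $D$ be any integer combination of refined loopy polynomials of
simple graphs of one order. Our main result, Theorem~\ref{thm:realization},
provides connected simple graphs $G,H$ with
\begin{equation}\label{eq:main-intro}
  \LH_G-\LH_H=D\cdot Q ,
\end{equation}
where $Q$ does not vanish under the substitution that gives the zero-field
Ising partition function. Then $Q$ vanishes under none of the four
specializations above. Thus each of them agrees on $G$ and $H$ exactly when it
annihilates $D$, and $D$ is ours to choose.

Comparing distinguishing powers thereby becomes a matter of comparing kernels
of ring homomorphisms (Theorem~\ref{thm:criterion}). For every subset of
$\{U,\LL,\cV,\GD\}$ we obtain connected simple graphs with different refined
polynomials that agree on precisely that subset (Theorem~\ref{thm:sixteen}).
This settles~\eqref{eq:conj} and the Merino--Noble problem for simple graphs.
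It gives negative answers to the question of Crew~\cite{Crew} and
Markstr\"om~\cite[Problem~6.4]{Mar} whether $U$ determines $\GD$, and to the
questions in~\cite[Section~11.1]{KNSV} whether $\LL$ determines $\LH$, $\GD$
or $\cV$. We also deduce that $\LL_G$ does not determine the loopy polynomial
of the complement, answering~\cite[Problem~11.4]{KNSV}.

The graphs in~\eqref{eq:main-intro} are very large, but the same method gives
a small example for one implication. Theorem~\ref{thm:21} exhibits simple
graphs on $21$ vertices with equal $U$ and distinct $\LL$, and its proof can
be checked by hand. A last application concerns Loebl's
conjecture~\cite{Loe,LS} that $U$ separates chordal graphs. Chordal and split
counterexamples appear in~\cite{KNSV}, but the conjecture arose from the split
graphs $\spl(G)$ that encode an arbitrary graph $G$, and for these it holds up
to $21$ vertices~\cite[Theorem~8.24]{KNSV}. Theorem~\ref{thm:split} shows that
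it fails for them too, even with $\LH$ in place of $U$.

The construction descends from Tutte's rotors~\cite{Tu2}. Related
constructions of highly connected graphs with equal invariants are due to
Brylawski~\cite{Bry} and to Bollob\'as, Pebody and Riordan~\cite{BPR}, and
rotors of order three are tested against $\LL$ in~\cite[Remark~6.11]{KNSV}. We
attach $N$ gadgets to a graph with an action of the alternating group $A_N$,
and compare an even arrangement with an odd one, a use of parity familiar from
Cai, F\"urer and Immerman~\cite{CFI}. The difference is governed by a
determinant of partition functions with prescribed boundary colors, in the
formalism of Freedman, Lov\'asz and Schrijver~\cite{FLS}. Most of the work
consists in choosing gadgets for which this determinant acquires the factor
$D$. That step is analogous to Valiant's encoding of formulas by
determinants~\cite{Val}. Its only tool is the triangular $4$-term relation,
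which goes back to Orellana and Scott~\cite{OS} and Guay-Paquet~\cite{GP}.

Section~\ref{sec:prelim} collects the properties of $\LH$ that we need, and
Section~\ref{sec:rotors} introduces alternating rotors.
Section~\ref{sec:realization} proves the realization theorem, and
Section~\ref{sec:comparison} applies it. Section~\ref{sec:explicit} contains
the two explicit constructions, and Section~\ref{sec:outlook} lists what
remains open.

\paragraph{Conventions and notation.}
Graphs are finite and, unless loops or multiple edges are mentioned, simple.
We follow the notation of~\cite{KNSV}. Thus $\cF(G)$ consists of all acyclic
edge sets, regarded as spanning subgraphs, and $c(A)$ is the set of components
of a spanning subgraph $A$. An edge $e\notin F$ is externally active if $F+e$
has a cycle and $e$ is its least edge; a loop is always active. The cyclomatic
number is denoted by $\nu$. Our $\LL_G$ is the polynomial
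$\LL_G(1,\mathbf x)$ of~\cite{KNSV}, which carries the same information as the
graded version $\LL_G(t,\mathbf x)$~\cite[Corollary~2.7]{KNSV}. We put
$[N]=\{1,\dots,N\}$. A \emph{signed sum} is a formal sum with coefficients
$\pm1$.

\section{The refined loopy polynomial of simple graphs}\label{sec:prelim}

\subsection{The linear span and the \texorpdfstring{$4$}{4}-term relation}

By~\cite[Theorem~6.2]{KNSV}, every multigraph $G$ satisfies
\begin{equation}\label{eq:ext}
  U^{\ext}_G:=\sum_{A\subseteq E(G)}\ \prod_{C\in c(A)}z_{|V(C)|,\,\nu(C)}
  =\LH_G\Big|_{u_{s,r}=\sum_{j=0}^r\binom rj z_{s,j}} .
\end{equation}
The substitution is unitriangular, hence invertible. Both polynomials are
multiplicative under disjoint union. Consider the graded ring
\[
  \cS=\ZZ\Bigl[u_{s,r}:\ s\ge1,\ 0\le r\le\tbinom{s-1}2\Bigr],
  \qquad \deg u_{s,r}=s .
\]

\begin{lemma}\label{lem:span}
The part of $\cS$ of degree $n$ is the $\ZZ$-span of the polynomials $\LH_G$
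of simple graphs on $n$ vertices.
\end{lemma}

\begin{proof}
In a simple graph, a tree on $s$ vertices leaves at most $\binom{s-1}2$ other
edges among these vertices. So $\LH_G$ lies in $\cS$, and it is homogeneous of
degree $|V(G)|$. The span of all the $\LH_G$ is a subring by multiplicativity.
For each generator $u_{s,r}$ of $\cS$ there is a connected simple graph $G$
with $s$ vertices and $\nu(G)=r$. By~\eqref{eq:ext}, $\LH_G-u_{s,r}$ involves
only generators with lexicographically smaller indices. By induction the
subring contains every generator.
\end{proof}

Let $x,y,z$ be distinct, pairwise nonadjacent vertices of a graph $K$. We call
the formal sum
\begin{equation}\label{eq:4term}
  (K+zx)-(K+zx+xy)-(K+zy)+(K+zy+xy)
\end{equation}
the \emph{$4$-term relation} on the triple $(z,x,y)$ with \emph{base} $K$. Its
four graphs are its \emph{members}. For formal integer combinations of graphs,
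$X\equiv X'$ means that $X-X'$ is an integer combination of $4$-term
relations. The following lemma refines~\cite[Theorem~2.11]{KNSV}.

\begin{lemma}\label{lem:4term}
The linear extension of $\LH$ vanishes on every $4$-term relation.
\end{lemma}

\begin{proof}
The difference $U^{\ext}_{K+zx+xy}-U^{\ext}_{K+zx}$ is the part of the
sum~\eqref{eq:ext} over edge sets containing $xy$. In such a set, replacing
$zx$ by $zy$ changes neither the vertex set nor the number of edges of any
component. Hence the difference equals $U^{\ext}_{K+zy+xy}-U^{\ext}_{K+zy}$.
Now invert the substitution in~\eqref{eq:ext}.
\end{proof}

\subsection{Spin models}

A \emph{spin model} over a field of characteristic zero consists of a finite
set of colors, vertex weights $w_c$ and symmetric edge weights $T_{cd}$. Its
partition function is the sum over all colorings
\[
  Z(G)=\sum_{\sigma}\ \prod_{v\in V(G)}w_{\sigma_v}
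       \prod_{uv\in E(G)}T_{\sigma_u\sigma_v} .
\]
The model is of \emph{Potts type} if $T_{cd}=1$ for $c\ne d$. We then write
$\theta_c=T_{cc}$ and $a_c=w_c(\theta_c-1)$. Expanding each edge weight as
$1+(T_{cd}-1)$ shows that $Z(G)$ is the value of $U^{\ext}_G$ at
$z_{s,j}=\sum_c w_c^s(\theta_c-1)^{s-1+j}$. By~\eqref{eq:ext}, it is the image
of $\LH_G$ under
\begin{equation}\label{eq:potts}
  u_{s,r}\longmapsto\sum_c w_c\,a_c^{\,s-1}\theta_c^{\,r}.
\end{equation}

With two colors and indeterminate $w_1,w_2,\theta_1,\theta_2$, the polynomial
$Z(G)$ counts vertex sets by their size and by the numbers of edges induced on
the set and on its complement. For graphs with given numbers of vertices and
edges it is therefore equivalent to the generalized degree polynomial
(compare~\cite[Proposition~6.9]{KNSV}). We use the name $\GD$ for this
specialization as well.

The \emph{Ising model} is the model of Potts type over $\KK=\QQ(\theta)$ with
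colors $\pm1$, called \emph{spins}, and with $w_{\pm1}=1$ and
$\theta_{\pm1}=\theta$. The corresponding homomorphism is
\[
  \iota:\cS\to\KK,\qquad \iota(u_{s,r})=2(\theta-1)^{s-1}\theta^r .
\]
In this model the weight of an edge $xy$ is
\begin{equation}\label{eq:edge}
  \kappa\,(1+\tau\sigma_x\sigma_y),\qquad
  \kappa=\frac{\theta+1}2,\quad \tau=\frac{\theta-1}{\theta+1}.
\end{equation}

\section{Alternating rotors}\label{sec:rotors}

\subsection{Gadgets and signatures}

Let $R$ be a finite nonempty set. An \emph{$R$-gadget} is a graph whose vertex
set contains $R$. The elements of $R$ are its \emph{roots}, and the other
vertices are \emph{inner}. A gadget is \emph{anchored} if each of its
components contains a root.

Fix a spin model. The \emph{signature} $[g]$ of a gadget $g$ is a function on
the colorings of $R$. Its value at $\sigma$ is the part of the sum $Z(g)$ over
the colorings that extend $\sigma$, with the vertex weights of the roots
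omitted. We extend $g\mapsto[g]$ linearly.

An Ising signature of a gadget is nowhere zero and is unchanged when all spins
are reversed. Moreover, $X\equiv X'$ implies $[X]=[X']$ in the Ising model.
Indeed, for each coloring either the edge $xy$ in~\eqref{eq:4term} has
weight~$1$, or $zx$ and $zy$ have equal weights.

\subsection{The determinant identity}

\begin{definition}
Let $N\ge3$. An \emph{alternating rotor} is a graph $B$ containing
$R\times[N]$ as an independent set of \emph{terminals}, such that for every
$\gamma\in A_N$ the permutation $(\rho,j)\mapsto(\rho,\gamma(j))$ extends to an
automorphism of $B$. Given $R$-gadgets $g_1,\dots,g_N$, we form
$B[g_1,\dots,g_N]$ from disjoint copies of $B,g_1,\dots,g_N$ by identifying
each root $\rho$ of $g_j$ with $(\rho,j)$.
\end{definition}

The resulting graph is simple, because the terminals are independent in $B$.
For a graph invariant $P$ with values in a commutative ring, put
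\[
  \Phi_P(g_1,\dots,g_N)
  =P\bigl(B[g_1,g_2,g_3,\dots,g_N]\bigr)-P\bigl(B[g_2,g_1,g_3,\dots,g_N]\bigr),
\]
and extend $\Phi_P$ multilinearly.

\begin{lemma}[Determinant identity]\label{lem:det}
The form $\Phi_P$ vanishes when two of its arguments are the same gadget, and
\begin{equation}\label{eq:alt}
  \frac{N!}2\,\Phi_P(g_1,\dots,g_N)
  =\sum_{\pi\in S_N}\sgn(\pi)\,P\bigl(B[g_{\pi(1)},\dots,g_{\pi(N)}]\bigr).
\end{equation}
For the partition function $Z$ of a spin model,
\begin{equation}\label{eq:det}
  \Phi_Z(g_1,\dots,g_N)=\frac2{N!}\sum_{\sigma}w(\sigma)\,[B](\sigma)\,
  \det\bigl([g_i](\sigma^{j})\bigr)_{i,j=1}^N .
\end{equation}
Here $\sigma$ runs over the colorings of $R\times[N]$, $\sigma^j$ is its
restriction to $R\times\{j\}$, $w(\sigma)$ is the product of the vertex weights
of the terminals, and $B$ is viewed as a gadget rooted at its terminals. In
particular, $\Phi_Z(g_1,\dots,g_N)=0$ if the signatures $[g_i]$ are linearly
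dependent.
\end{lemma}

\begin{proof}
By the symmetry of $B$, the isomorphism type of
$B[g_{\pi(1)},\dots,g_{\pi(N)}]$ depends only on the parity of $\pi$. This
gives~\eqref{eq:alt}. If two gadgets coincide, a transposition fixes the list,
so the two types are the same. Finally,
$Z(B[g_1,\dots,g_N])=\sum_\sigma w(\sigma)[B](\sigma)\prod_j[g_j](\sigma^j)$,
and inserting this in~\eqref{eq:alt} gives~\eqref{eq:det}.
\end{proof}

The lemma and its proof remain valid for gadgets with loops and multiple
edges.

\subsection{Nonvanishing}

For the Ising model, the last assertion of Lemma~\ref{lem:det} has a converse.

\begin{proposition}\label{prop:nonvanishing}
Let $g_1,\dots,g_N$, with $N\ge3$, be $R$-gadgets whose Ising signatures are
linearly independent over $\KK$. There is a connected alternating rotor $B$
for which $\iota\bigl(\Phi_{\LH}(g_1,\dots,g_N)\bigr)\ne0$.
\end{proposition}

\begin{proof}
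The group $\Gamma=A_N\times\{\pm1\}$ acts on the spin assignments of
$R\times[N]$, the second factor by reversing all spins. The function
$\Delta(\sigma)=\det([g_i](\sigma^j))$ is $\Gamma$-invariant. By linear
independence it is not identically zero.

For a nonempty set $S\subseteq R\times[N]$, let $B_S$ be the alternating rotor
having, for each $\gamma\in A_N$, one inner vertex with neighborhood
$\gamma S$. If $k_\gamma$ vertices of $\gamma S$ have spin $+1$, then
\[
  [B_S](\sigma)=\prod_{\gamma\in A_N}
  \bigl(\theta^{k_\gamma}+\theta^{|S|-k_\gamma}\bigr).
\]
A factor vanishes at $\theta=e^{\pi\sqrt{-1}/|S|}$ exactly when
$k_\gamma\in\{0,|S|\}$. Thus the polynomial $[B_S](\sigma)$ detects whether
some $\gamma S$ is monochromatic.

The $\Gamma$-invariant functions $[B_S]$ separate the orbits of $\Gamma$. To
see this, suppose they all agree on $\sigma$ and $\sigma'$. Let $S$ be a
largest one among the color classes of $\sigma$ and $\sigma'$, say a class of
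$\sigma$. Some $\gamma S$ is then monochromatic for $\sigma'$, and by
maximality it is a whole color class. So $\sigma$ and $\sigma'$ lie in one
orbit.

By Lagrange interpolation, the products of the $[B_S]$, including the empty
product, span all $\Gamma$-invariant functions. Put $B_0=B_{R\times[N]}$, which
is connected. Choose an orbit on which $\Delta\ne0$. The sum of $[B_0]\Delta$
over this orbit is nonzero, and the indicator function of the orbit is a
linear combination of products. Hence
\[
  \sum_\sigma [B_0](\sigma)[B_{S_1}](\sigma)\cdots[B_{S_l}](\sigma)\,
  \Delta(\sigma)\ne0
\]
for some $S_1,\dots,S_l$. Glue $B_0,B_{S_1},\dots,B_{S_l}$ along the terminals
to obtain $B$, and apply~\eqref{eq:det}.
\end{proof}

\section{The realization theorem}\label{sec:realization}

\begin{theorem}[Realization]\label{thm:realization}
Let $D\in\cS$ be homogeneous of positive degree. There are connected simple
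graphs $G,H$, with the same numbers of vertices and edges, and a homogeneous
element $Q\in\cS$ such that
\[
  \LH_G-\LH_H=D\,Q\qquad\text{and}\qquad\iota(Q)\ne0 .
\]
\end{theorem}

Here is the plan. Write $D$ as a signed sum of polynomials $\LH_F$. For any
gadget $h$, the corresponding signed sum of the gadgets $h\sqcup F$ behaves
inside a rotor like $D$ times $h$. Using $4$-term relations, we shall rewrite
it as a signed sum of gadgets $g_1,\dots,g_N$ such that $h,g_2,\dots,g_N$ have
independent signatures. Alternation will then produce the factor $D$, and
Proposition~\ref{prop:nonvanishing} will control the cofactor.

Throughout this section, signatures are Ising signatures and linear algebra is
over $\KK$.

\subsection{Regular relations}

Call a $4$-term relation among $R$-gadgets \emph{regular} if its members are
anchored and their signatures span a space of dimension three. The
coefficients in~\eqref{eq:4term} then give the only linear dependence among
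these signatures, up to a scalar.

\begin{lemma}\label{lem:regular}
Consider a $4$-term relation on $(z,x,y)$ with an anchored base $K$, and put
$X=\{x,y,z\}$. Suppose that each inner vertex $v\in X$ is adjacent in $K$ to a
root $\mu(v)\notin X$ that has no other inner neighbor. Then the relation is
regular.
\end{lemma}

\begin{proof}
The members contain $K$, so they are anchored. Regard the weights of the edge
sets $\{zx\}$, $\{zy\}$ and $\{zx,xy\}$ as functions of the spins on $X$.
By~\eqref{eq:edge} they are linearly independent: the first two are not
proportional, and only the third involves $\sigma_x\sigma_y$.

Suppose that a linear combination of $[K+zx]$, $[K+zy]$ and $[K+zx+xy]$
vanishes, and let $f$ be the same combination of these three functions. It
suffices to show that $f=0$. After dividing by the weight of the edges of $K$
that join two roots, we have
\[
  \sum_{(\sigma_v)_{v\in X\setminus R}}\ \Bigl(\prod_{v\in X\setminus R}
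  T_{\sigma_{\mu(v)}\sigma_v}\Bigr)\,f\,\Omega=0
\]
for all spins of the roots. Here $\Omega$ is the weight of the remaining edges
of $K$, summed over the spins of the inner vertices outside $X$. The roots
$\mu(v)$ are distinct, and neither $f$ nor $\Omega$ depends on their spins.
Since the matrix
$T=\left(\begin{smallmatrix}\theta&1\\1&\theta\end{smallmatrix}\right)$ is
invertible, so are its tensor powers, and $f\,\Omega=0$ identically. But
$\Omega$ is a nonempty sum of powers of $\theta$, so $f=0$.
\end{proof}

Fix a finite nonempty set $I$ of inner vertices, and take the root set
\[
  R_0=\{\alpha,\alpha'\}\cup\{v',v'':v\in I\}.
\]
A gadget with vertex set $R_0\sqcup I$ is \emph{standard} if its edge set
consists of the edge $\alpha\alpha'$, an arbitrary graph on $I$, and, for each
$v\in I$, a graph on $\{v,v',v''\}$ in which $v$ is not isolated. Standard
gadgets are anchored. On the anchored gadgets with vertex set $R_0\sqcup I$,
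let $\sim$ be the equivalence relation generated by being members of a common
regular relation.

\begin{lemma}\label{lem:class}
All standard gadgets belong to one class $\cW$ of $\sim$.
\end{lemma}

\begin{proof}
Let $W$ be standard. Every $v\in I$ has a neighbor $\mu(v)\in\{v',v''\}$ in
$W$, and $v$ is the only inner neighbor of $\mu(v)$. For
$x\notin\{\alpha,\alpha'\}$, the relation on $(\alpha',\alpha,x)$ with base
$W-\alpha\alpha'$ is regular by Lemma~\ref{lem:regular}. Hence
$W\sim W+\alpha x$.

Now let $xy$ be a non-edge of $W$ such that $W+xy$ is standard. If $x$ is
inner, then $\mu(x)\ne y$, because $xy$ is not an edge of $W$; the same holds
with $x$ and $y$ exchanged. So the relation on $(\alpha,x,y)$ with base $W$ is
regular. Applying the previous paragraph to both $W$ and $W+xy$, we get
\[
  W\ \sim\ W+\alpha x\ \sim\ W+\alpha x+xy\ \sim\ W+xy .
\]
Adding edges one at a time connects every standard gadget to the one that has
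all permitted edges.
\end{proof}

Let $h_0$ be the graph on $R_0$ with edges $\alpha\alpha'$ and $v'v''$ for
$v\in I$.

\begin{lemma}\label{lem:standard}
For every graph $F$ on $I$, the gadget $h_0\sqcup F$ is congruent under
$\equiv$ to a signed sum of standard gadgets.
\end{lemma}

\begin{proof}
If $K$ has no edge inside $\{v,v',v''\}$, the relation on $(v'',v',v)$ reads
\[
  (K+v''v')\equiv(K+v''v'+v'v)+(K+v''v)-(K+v''v+v'v).
\]
In each graph on the right, $v$ is adjacent to $v'$ or $v''$. Apply this
successively for all $v\in I$.
\end{proof}

\subsection{Selector graphs}

The next lemma will let us impose many linear conditions through a single
dependence. All its graphs have the same vertex set $S$, and every vertex is a
root.

\begin{lemma}[Selectors]\label{lem:selector}
Let $(m_{ij})$, with $i\in[k]$ and $j$ in a finite set $J$, be a matrix with
entries $0,\pm1$ and no zero row. There are a finite set $S$, distinct vertices
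$z_1,\dots,z_k\in S$, graphs $C_j$ on $S$ for $j\in J$, and signed sums
$E_1,\dots,E_k$, each of at least three distinct graphs on $S$, with the
following properties.
\begin{enumerate}[(i)]
\item The signatures $[C_j]$ are linearly independent.
\item $E_i\equiv\sum_j m_{ij}C_j$ for every $i$.
\item The vertex $z_i$ is isolated in every $C_j$ and in every term of $E_l$
  with $l\ne i$.
\item If $E'$ is a $\KK$-linear combination of the terms of $E_i$ and $[E']$
  does not depend on the spin of $z_i$, then $E'$ is a scalar multiple of
  $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ consist of distinct vertices $o,p,z_1,\dots,z_k$ and $b_j,b_j'$ for
$j\in J$. For distinct $x,y\ne o$, let $P_x$ be the graph with the single edge
$ox$, and $P_{xy}$ the graph with edges $ox$ and $xy$. We write the union of
edge-disjoint graphs on $S$ as a product; its signature is the product of the
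signatures. The $4$-term relation on $(o,x,y)$ gives
\begin{equation}\label{eq:hub}
  P_{xy}-P_{yx}\equiv P_x-P_y ,
\end{equation}
and this may be multiplied by any graph with no edge inside $\{o,x,y\}$. Since
signatures are invariant under reversal of all spins, we may fix $\sigma_o=1$.
Then
\begin{equation}\label{eq:fourier}
  [P_x]=\kappa(1+\tau\sigma_x),\qquad
  [P_{xy}]=\kappa^2(1+\tau\sigma_x+\tau^2\sigma_y+\tau\sigma_x\sigma_y).
\end{equation}
We compare coefficients in the basis of squarefree monomials in the spins.

Put $H_j=P_{b_jb_j'}$ and $C_j=H_jP_p$. Among the $[H_j]$, the monomial
$\sigma_{b_j}\sigma_{b_j'}$ occurs only in the $j$th, so they are independent.
Since $[P_p]$ is nowhere zero, (i) follows.

Fix $i$ and write $z=z_i$. List the pairs $\{b_j,b_j'\}$ with $m_{ij}\ne0$ one
after another, with $b_j$ first if $m_{ij}=1$ and $b_j'$ first if $m_{ij}=-1$.
This gives distinct vertices $y_0,\dots,y_l$ with $l\ge1$. By~\eqref{eq:hub},
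\[
  X:=\sum_{t=1}^l\bigl(P_{y_{t-1}y_t}-P_{y_ty_{t-1}}\bigr)-P_{y_0}+P_{y_l}
  \equiv0 .
\]
We claim that every linear combination of the terms of $X$ with zero signature
is a multiple of $X$. By the coefficient of $\sigma_{y_{t-1}}\sigma_{y_t}$
in~\eqref{eq:fourier}, the graphs $P_{y_{t-1}y_t}$ and $P_{y_ty_{t-1}}$ must
have opposite coefficients $\lambda_t$ and $-\lambda_t$. Let $-\lambda_0$ and
$\lambda_{l+1}$ be the coefficients of $P_{y_0}$ and $P_{y_l}$.
By~\eqref{eq:hub} the signature is
$\sum_{t=0}^l(\lambda_{t+1}-\lambda_t)[P_{y_t}]$. The $[P_{y_t}]$ are
independent, so all $\lambda_t$ are equal, proving the claim.

The coefficient of $H_j$ in $X$ is $m_{ij}$. Write $X=\sum_jm_{ij}H_j-Y$, where
$Y$ is a signed sum of the other terms, and define
\[
  E_i=Y P_z+\sum_j m_{ij}H_j\,(P_{pz}-P_{zp}).
\]
This is a signed sum of at least five distinct graphs, and (iii) holds. Since
$YP_z\equiv\sum_jm_{ij}H_jP_z$, relation~\eqref{eq:hub} gives (ii).

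For (iv), write $E'=Y'P_z+\sum_jH_j(\beta_jP_{pz}-\beta_j'P_{zp})$, where $Y'$
is a combination of the terms of $Y$ and $j$ runs over the indices with
$m_{ij}\ne0$. Neither $[Y']$ nor $[H_j]$ involves $\sigma_p$ or $\sigma_z$. The
coefficient of $\sigma_p\sigma_z$ in $[E']$ is
$\kappa^2\tau\sum_j(\beta_j-\beta_j')[H_j]$. It must vanish, so
$\beta_j'=\beta_j$. Now~\eqref{eq:hub} gives
\[
  [E']=\Bigl([Y']-\sum_j\beta_j[H_j]\Bigr)[P_z]+\sum_j\beta_j[H_j][P_p].
\]
As this does not depend on $\sigma_z$, the expression in parentheses is zero.
By the claim, $\sum_j\beta_jH_j-Y'=\lambda X$ for some $\lambda\in\KK$. Hence
$\beta_j=\lambda m_{ij}$ and $Y'=\lambda Y$, that is, $E'=\lambda E_i$.
\end{proof}

\subsection{Proof of the realization theorem}

\begin{proposition}[Independent expansion]\label{prop:expansion}
Let $F_1,\dots,F_l$ be graphs on a nonempty set $I$, and let
$\delta_1,\dots,\delta_l$ be signs. There are a root set $R$, anchored
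$R$-gadgets $h,g_1,\dots,g_N$ with $N\ge3$, and signs $c_1,\dots,c_N$ such that
\begin{equation}\label{eq:expansion}
  \sum_{j=1}^N c_j\,g_j\ \equiv\ \sum_{t=1}^l\delta_t\,(h\sqcup F_t)
\end{equation}
and the signatures $[h],[g_2],\dots,[g_N]$ are linearly independent.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:class} and~\ref{lem:standard} we can write
\[
  \sum_t\delta_t\,(h_0\sqcup F_t)\equiv\sum_{i=1}^k\eta_iW_i,
  \qquad \eta_i\in\{0,\pm1\},
\]
where $W_1,\dots,W_k$ is a list of elements of $\cW$, with repetitions allowed.
Since $\cW$ is finite and zero coefficients are permitted, we may assume that
the list contains all of $\cW$.

Let $J_0$ be the set of all vectors $\rho\in\{0,\pm1\}^k$ with
$\sum_i\rho_iW_i\equiv0$, and put $J=J_0\sqcup\{*\}$. Define $m_{i\rho}=\rho_i$
and $m_{i*}=\eta_i$. The class $\cW$ has more than one element, so each $W_i$ is
a member of a regular relation, and all members of that relation are on the
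list. Thus the matrix has no zero row, and Lemma~\ref{lem:selector} applies.

Put $R=R_0\sqcup S$ and $h=h_0\sqcup C_*$. Define the gadgets $g_j$ and the
signs $c_j$ by expanding
\[
  \sum_{i=1}^k W_i\sqcup E_i=\sum_{j=1}^Nc_j\,g_j
\]
term by term. All these gadgets are anchored, and $N\ge3$. By
Lemma~\ref{lem:selector}(ii),
\[
  \sum_i W_i\sqcup E_i\equiv
  \sum_{\rho\in J_0}\Bigl(\sum_i\rho_iW_i\Bigr)\sqcup C_\rho
  +\Bigl(\sum_i\eta_iW_i\Bigr)\sqcup C_*
  \equiv\sum_t\delta_t\,(h\sqcup F_t),
\]
which is~\eqref{eq:expansion}.

Consider a linear dependence among $[h],[g_1],\dots,[g_N]$ in which $[g_1]$ has
coefficient zero. It has the form
\[
  \beta\,[h_0]\otimes[C_*]+\sum_i[W_i]\otimes[E_i']=0,
\]
where $E_i'$ is a combination of the terms of $E_i$, and the two tensor factors
are functions of the spins on $R_0$ and on $S$. By
Lemma~\ref{lem:selector}(iii), no summand other than $[W_i]\otimes[E_i']$
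depends on the spin of $z_i$. Since $[W_i]\ne0$, neither does $[E_i']$. So
$E_i'=\lambda_iE_i$ for some $\lambda_i\in\KK$, by part (iv). Substitute part
(ii) and compare the coefficients of $[C_\rho]$, using part (i). This gives
\begin{equation}\label{eq:rescaled}
  \sum_i\lambda_i\,\rho_i\,[W_i]=0\qquad\text{for every }\rho\in J_0 .
\end{equation}

If $W_i=W_{i'}$ with $i\ne i'$, apply~\eqref{eq:rescaled} to $W_i-W_{i'}$ to get
$\lambda_i=\lambda_{i'}$. If four entries of the list are the members of a
regular relation, apply~\eqref{eq:rescaled} to that relation. The dependence
among their signatures is unique up to a scalar, so the four values
$\lambda_i$ coincide. Since $\cW$ is a single class, all the $\lambda_i$ are
equal. One of them is zero, because $[g_1]$ has coefficient zero. Hence they
all vanish, and then $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
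By Lemma~\ref{lem:span}, $D=\sum_t\delta_t\LH_{F_t}$ for some signs $\delta_t$
and simple graphs $F_t$, not necessarily distinct, on one nonempty vertex set.
Take $h,g_1,\dots,g_N$ from Proposition~\ref{prop:expansion}. Let $B$ be a
connected alternating rotor given by Proposition~\ref{prop:nonvanishing} for
$h,g_2,\dots,g_N$, and write $\Phi=\Phi_{\LH}$. Put
\[
  G=B[g_1,g_2,g_3,\dots,g_N],\qquad H=B[g_2,g_1,g_3,\dots,g_N],\qquad
  Q=c_1\Phi(h,g_2,\dots,g_N).
\]
The graphs $G$ and $H$ are simple and have equally many vertices and edges.
They are connected because $B$ is connected and the gadgets are anchored. The
element $Q$ is a difference of refined polynomials of two simple graphs of one
order, so it is homogeneous. By the choice of $B$ we have $\iota(Q)\ne0$.

Gluing creates no new edge between two vertices of one gadget. It therefore
turns a $4$-term relation among gadgets into a $4$-term relation among graphs,
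and $\Phi(\,\cdot\,,g_2,\dots,g_N)$ respects $\equiv$ by Lemma~\ref{lem:4term}.
Apply this map to~\eqref{eq:expansion}. On the left, the terms with $j\ge2$
vanish by Lemma~\ref{lem:det}. On the right, multiplicativity extracts the
factors $\LH_{F_t}$. Thus
\[
  c_1\bigl(\LH_G-\LH_H\bigr)=\sum_t\delta_t\,\LH_{F_t}\,\Phi(h,g_2,\dots,g_N)
  =c_1\,D\,Q .\qedhere
\]
\end{proof}

\section{Comparing specializations}\label{sec:comparison}

\subsection{Determination is linear}

A \emph{specialization} is a ring homomorphism $\varphi$ from $\cS$ to a
commutative $\QQ$-algebra. We write $\varphi_G=\varphi(\LH_G)$. A
\emph{relation} of $\varphi$ is a homogeneous element of positive degree in its
kernel. We call $\varphi$ \emph{admissible} if its target is an integral domain
and each of its relations is a relation of $\iota$.

\begin{lemma}\label{lem:admissible}
The specializations $U$, $\LL$, $\cV$ and $\GD$ are admissible. So is the
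specialization obtained from $\GD$ by setting $\theta_1=\theta_2=\theta$.
\end{lemma}

\begin{proof}
The targets are polynomial rings. Let $D\in\cS$ be homogeneous of degree $n$.
We obtain $\iota(D)$ from $U(D)$ by setting $z_s=2(\theta-1)^{s-1}$ and
$y=\theta$, and from $\GD(D)$ by setting $\theta_1=\theta_2=\theta$ and
$w_1=w_2=1$. The substitution $x_i=2\theta^{i+1}/(\theta-1)$ turns $\LL(D)$ into
$\theta^n(\theta-1)^{-n}\iota(D)$. The substitution $v_r=2\theta^r/(\theta-1)$
turns $\cV(D)$ into $(\theta-1)^{-n}\iota(D)$.
\end{proof}

\begin{theorem}[Determination criterion]\label{thm:criterion}
Let $\varphi^1,\dots,\varphi^k$, with $k\ge1$, be arbitrary specializations,
and let $\psi$ be an admissible one. The following are equivalent.
\begin{enumerate}[(a)]
\item If two connected simple graphs with the same numbers of vertices and
  edges agree on all the $\varphi^i$, then they agree on $\psi$.
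\item For some $i$, every relation of $\varphi^i$ is a relation of $\psi$.
\item For some $i$, there are $\QQ$-linear maps $\Lambda_n$, $n\ge1$, such
  that $\psi_G=\Lambda_n(\varphi^i_G)$ for all simple graphs $G$ on $n$
  vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (b), every rational linear dependence among the values $\varphi^i_G$ on
$n$-vertex graphs also holds among the $\psi_G$. This gives (c), and (c)
implies (a).

If (b) fails, choose for each $i$ a relation $D_i$ of $\varphi^i$ with
$\psi(D_i)\ne0$. Apply Theorem~\ref{thm:realization} to $D=D_1\cdots D_k$. The
graphs $G$ and $H$ agree on every $\varphi^i$. Since $\iota(Q)\ne0$ and $\psi$
is admissible, $\psi(Q)\ne0$. Hence
$\psi_G-\psi_H=\psi(D_1)\cdots\psi(D_k)\psi(Q)\ne0$, and (a) fails.
\end{proof}

\begin{remark}\label{rem:hypothesis}
Some hypothesis on $\psi$ is necessary. The chromatic polynomial of a simple
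graph determines its number of edges, and hence the specialization
$\psi_G=2^{|E(G)|}$ given by $u_{s,r}\mapsto2^r$. This determination is not
linear. The chromatic polynomials of the three-vertex graphs with one, two and
three edges form an arithmetic progression, whereas $2,4,8$ do not.
\end{remark}

\subsection{The equivalence conjecture and the Merino--Noble problem}

Consider the following homogeneous elements of $\cS$:
\begin{align*}
  D_U&=u_{4,0}u_{4,2}-u_{4,1}^2, &
  D_{\LL}&=u_{4,2}u_{6,0}-u_{5,1}^2,\\
  D_{\cV}&=u_{1,0}u_{3,0}-u_{2,0}^2, &
  D_{\GD}&=\det\bigl(u_{3+i+j,\;i+j}\bigr)_{i,j=0}^2 .
\end{align*}
Their images under~\eqref{eq:three} and~\eqref{eq:potts} are listed in
Table~\ref{tab:images}. The last entry is zero because the matrix becomes a sum
of two matrices of rank one. The entries off the diagonal are all nonzero.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
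\begin{tabular}{ccccc}
\toprule
 & $U$ & $\LL$ & $\cV$ & $\GD$\\
\midrule
$D_U$ & $0$ & $x_3x_5-x_4^2$ & $v_0v_2-v_1^2$
  & $w_1w_2(a_1a_2)^3(\theta_1-\theta_2)^2$\\
$D_{\LL}$ & $y^2(z_4z_6-z_5^2)$ & $0$ & $v_0v_2-v_1^2$
  & $w_1w_2(a_1a_2)^3(a_1\theta_2-a_2\theta_1)^2$\\
$D_{\cV}$ & $z_1z_3-z_2^2$ & $x_0x_2-x_1^2$ & $0$ & $w_1w_2(a_1-a_2)^2$\\
$D_{\GD}$ & $y^6\det(z_{3+i+j})$ & $\det(x_{2+2i+2j})$ & $\det(v_{i+j})$ & $0$\\
\bottomrule
\end{tabular}
\caption{Each of the four elements is a relation of exactly one specialization.}
\label{tab:images}
\end{table}

\begin{theorem}[Independence of the four invariants]\label{thm:sixteen}
For every subset $\Sigma\subseteq\{U,\LL,\cV,\GD\}$ there are connected simple
graphs $G,H$, with the same numbers of vertices and edges, that agree on the
invariants in $\Sigma$, differ on the others, and satisfy $\LH_G\ne\LH_H$ and
$U^{\ext}_G\ne U^{\ext}_H$.
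\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:realization} to
$D=u_{1,0}\prod_{\varphi\in\Sigma}D_\varphi$. By Lemma~\ref{lem:admissible},
none of the four specializations annihilates $Q$. By Table~\ref{tab:images},
exactly those in $\Sigma$ annihilate $D$. Finally $DQ\ne0$, so the refined
polynomials differ, and by~\eqref{eq:ext} so do the extended $U$-polynomials.
\end{proof}

\begin{corollary}\label{cor:answers}
On connected simple graphs, $U$ determines none of $U^{\ext}$, $\LL$, $\cV$ and
$\GD$, and $\LL$ determines none of $\LH$, $U$, $\cV$ and $\GD$. In particular,
both implications in~\eqref{eq:conj} fail. Even the four invariants
$U,\LL,\cV,\GD$ together do not determine $U^{\ext}$.
\end{corollary}

\begin{proof}
Take $\Sigma=\{U\}$, $\Sigma=\{\LL\}$ and $\Sigma=\{U,\LL,\cV,\GD\}$.
\end{proof}

\subsection{Complementation}

Equality of $U$ passes to complements~\cite{Bry}, and so does equality of
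$\LH$~\cite[Corollary~8.8]{KNSV}. The loopy polynomial behaves differently.

\begin{corollary}\label{cor:complement}
There are simple graphs with equal loopy polynomials whose complements have
different Ising partition functions, and hence different loopy polynomials.
\end{corollary}

\begin{proof}
For a graph $G$ on $n$ vertices, let $Z_k(G)\in\ZZ[\theta]$ be the part of the
Ising partition function coming from assignments with $k$ positive spins. The
specialization $\theta_1=\theta_2=\theta$ of $\GD$ is
$\sum_kZ_k(G)w_1^kw_2^{n-k}$. It is admissible, and by Table~\ref{tab:images}
it does not annihilate $D_{\LL}$. Theorem~\ref{thm:criterion} gives $G,H$ of
the same order $n$ with $\LL_G=\LL_H$ and $Z_k(G)\ne Z_k(H)$ for some $k$.
Since
\[
  Z_k(\overline G)(\theta)
  =\theta^{\binom k2+\binom{n-k}2}Z_k(G)(\theta^{-1}),
\]
we also have $Z_k(\overline G)\ne Z_k(\overline H)$.

For every $j\ge1$, the graphs $G\sqcup K_j$ and $H\sqcup K_j$ have equal loopy
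polynomials. The complement of $G\sqcup K_j$ has Ising partition function
\[
  \sum_{k=0}^nZ_k(\overline G)\,(\theta^k+\theta^{n-k})^j .
\]
Here $Z_k=Z_{n-k}$, and the elements $\theta^k+\theta^{n-k}$ with
$0\le k\le n/2$ are distinct and nonzero. By the Vandermonde determinant, these
sums for $1\le j\le\lfloor n/2\rfloor+1$ determine every $Z_k(\overline G)$. So
the two complements have different partition functions for some $j$. Their
loopy polynomials then differ by Lemma~\ref{lem:admissible}.
\end{proof}

\section{Explicit constructions}\label{sec:explicit}

In this section gadgets have one root, and the terminals of a rotor are called
$1,\dots,N$.

\subsection{A pair on twenty-one vertices}

Partition the two-element subsets of $[4]$ into
\[
  M_1=\{12,34\},\qquad M_2=\{23,14\},\qquad M_3=\{13,24\},
\]
with indices taken modulo $3$. Let $B$ have the terminals $1,2,3,4$ and, for
every two-element subset $e$, two vertices $p_e$ and $q_e$, each adjacent to
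both elements of $e$. Add the edges
\[
  p_ep_f\quad(\{e,f\}=M_i)\qquad\text{and}\qquad
  p_eq_f\quad(e\in M_i,\ f\in M_{i+1})
\]
for $i=1,2,3$. This graph has $16$ vertices and $24+3+12=39$ edges. An even
permutation of $[4]$ shifts the indices of the $M_i$ cyclically, so $B$ is an
alternating rotor.

Let $g_1$ be a single root, $g_2$ an edge, $g_3$ a path with two edges rooted
at its middle vertex, and $g_4$ a triangle.

\begin{theorem}\label{thm:21}
The connected simple graphs $G=B[g_1,g_2,g_3,g_4]$ and $H=B[g_2,g_1,g_3,g_4]$
have $21$ vertices and $45$ edges, and
\[
  U_G=U_H,\qquad \LL_G\ne\LL_H,\qquad U^{\ext}_G\ne U^{\ext}_H .
\]
\end{theorem}

\begin{proof}
\emph{Equality of the $U$-polynomials.} Take the model of Potts type with $21$
colors, indeterminate weights $w_c$, and all $\theta_c$ equal to an
indeterminate $\theta$. By~\eqref{eq:potts}, its partition function is $U$
evaluated at $y=\theta$ and $z_s=(\theta-1)^{s-1}\sum_cw_c^s$. For $s\le21$
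these elements are algebraically independent, so it suffices to prove
$Z(G)=Z(H)$. Expand $[g_i](c)$ over edge subsets $A$. Apart from the factor
$(\theta-1)^{|A|}$, the component of the root contributes $w_c^{s-1}$, where
$s\le3$ is its order, and the other components contribute power sums that do
not depend on $c$. The four signatures thus lie in the span of the three
functions $c\mapsto1,w_c,w_c^2$. Lemma~\ref{lem:det} gives $Z(G)=Z(H)$.

\emph{Reduction to a signed count.} Let $L_j$ be a root with $j$ loops. For a
non-loop edge $e$ of a multigraph $K$ one has $\LL_K=\LL_{K/e}+\LL_{K-e}$,
where $K/e$ keeps $e$ as a loop~\cite[Definition~1.1 and Theorem~2.2]{KNSV}.
The gadget $g_i$ is connected and has $i-1$ edges. Applying the recursion to
them replaces $g_i$ by $L_{i-1}$ plus a combination of the $L_j$ with $j<i-1$,
with coefficients in $\ZZ[x_0,x_1,\dots]$. By Lemma~\ref{lem:det},
\[
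  \LL_G-\LL_H=\Phi_{\LL}(L_0,L_1,L_2,L_3).
\]
Call $|E(T)|+\eps_F(T)$ the \emph{index} of a component $T$ of a spanning
forest $F$ of $B$. A loop at a terminal raises the index of its component by
one. In the alternating sum~\eqref{eq:alt}, a forest with two terminals in one
component therefore contributes zero. Hence the part of $\LL_G-\LL_H$ of total
degree four in the variables $x_i$ is
\begin{equation}\label{eq:degree-four}
  \frac1{12}\sum_F\Delta(i_1,i_2,i_3,i_4),\qquad
  \Delta(i_1,i_2,i_3,i_4)=\det\bigl(x_{i_k+j-1}\bigr)_{k,j=1}^4 .
\end{equation}
The sum is over the forests of $B$ with four components, one at each terminal,
and $i_k$ is the index of the component of $k$.

The determinants with $i_1<i_2<i_3<i_4$ are linearly independent. Indeed, in
the lexicographic order with $x_0<x_1<\cdots$, their leading monomials
$x_{i_1}x_{i_2+1}x_{i_3+2}x_{i_4+3}$ are distinct. We show that
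$\Delta(0,1,2,15)$ has coefficient $1$ in~\eqref{eq:degree-four}.

The number of spanning trees of a given index in a graph is a coefficient of
its loopy polynomial, so it does not depend on the edge order. By the symmetry
of $B$ we may thus assume $i_4=15$ and multiply by four. Since $B$ is simple,
components of indices $0,1,2$ have $1,2,3$ vertices and no active edges. They
contain terminals $r_1,r_2,r_3$ respectively, where $(r_1,r_2,r_3)$ is a
permutation of $(1,2,3)$, together with a set $Y$ of three nonterminal
vertices. Let $n(Y)$ count the choices of these three trees for a given $Y$,
each with the sign of the permutation. The required coefficient is
\begin{equation}\label{eq:coefficient}
  \frac13\sum_Yn(Y)\,t(Y),
\end{equation}
where $t(Y)$ is the number of spanning trees of index $15$ in $B'-Y$, and
$B'=B-\{1,2,3\}$.

\emph{The relevant sets $Y$.} The graph $B'$ has $21$ edges. Let $\kp(Y)$ be
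the number of them that meet $Y$. An index cannot exceed the number of
available edges, so $t(Y)=0$ if $\kp(Y)>6$. If $\kp(Y)=6$ and $B'-Y$ is
connected, then $t(Y)=1$, by the leading term found in the proof of
Lemma~\ref{lem:span}.

Now $B'$ consists of three blocks meeting at the vertex $4$, and the rotation
$(1\,2\,3)$ permutes them. One of them has the edges
\[
  p_{12}p_{34},\quad p_{12}q_{23},\quad p_{12}q_{14},\quad p_{34}q_{23},\quad
  p_{34}q_{14},\quad 4p_{34},\quad 4q_{14}.
\]
Among its nonterminal vertices, a single vertex meets at least $2$ edges, with
equality only for $q_{23}$. A pair meets at least $4$, with equality only for
$\{p_{12},q_{23}\}$. A triple meets at least $6$, with equality only when the
omitted vertex is $p_{34}$ or $q_{14}$. Since $\kp$ is additive over the
blocks, $\kp(Y)\ge6$. Up to rotation, equality holds exactly for the five sets
in the following table.
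\[
\begin{array}{l|rrr|r}
  Y=\{s_1,s_2,s_3\} & s_1 & s_2 & s_3 & n(Y)\\\hline
  q_{12},\ q_{23},\ q_{13} & 0&0&0&0\\
  p_{12},\ q_{23},\ q_{12} & 1&-1&1&1\\
  p_{12},\ q_{23},\ q_{13} & 0&0&0&0\\
  p_{12},\ q_{23},\ q_{14} & 0&-1&1&0\\
  p_{12},\ q_{23},\ p_{34} & 1&0&-1&0
\end{array}
\]
The column $s_i$ gives the contribution of the choices in which $s_i$ shares a
component with $r_2$. To compute it, sum over distinct $r_2,r_3\in\{1,2,3\}$
with $r_2$ adjacent to $s_i$. The sign is $+$ if $r_3\equiv r_2+1\pmod 3$ and
$-$ otherwise. The multiplicity is $2$, $1$ or $0$ according as $r_3$ and the
other two vertices of $Y$ induce a triangle, a path or a disconnected graph.
For example, in the second row the pairs $(r_2,r_3)$ are as follows.
\begin{itemize}
\item For $p_{12}$, only $(1,2)$ occurs, giving $1$.
\item For $q_{23}$, the pairs $(2,1),(3,1),(3,2)$ give $-1+1-1=-1$.
\item For $q_{12}$, the pairs $(1,2),(1,3),(2,1),(2,3)$ give $2-1-1+1=1$.
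\end{itemize}

The set in the second row has three distinct rotations, and removing it leaves
$B'$ connected. So~\eqref{eq:coefficient} equals $1$, and $\LL_G\ne\LL_H$.
Since $U^{\ext}$ determines $\LL$, the extended polynomials differ as well.
\end{proof}

\begin{remark}[A small pair with one loop]\label{rem:loop}
For the opposite implication, one loop is enough to obtain a small example.
In~\cite[Remark~6.11]{KNSV}, paths of lengths $0,1,2$ are attached in two ways
to a nine-vertex rotor with $A_3$-symmetry, and the resulting twelve-vertex
graphs are computed to have different $U$-polynomials. In each graph, add a
loop at the terminal carrying the path of length one. Both $U$-polynomials are
multiplied by $y$, so they remain different. The loopy polynomials become
equal. Indeed, contracting the root edge of the longest path gives the looped
gadget, while deleting it gives the trivial gadget and a separate $K_2$. Both
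terms vanish in $\Phi_{\LL}$ by Lemma~\ref{lem:det}.
\end{remark}

\subsection{Split graphs with stable vertices of degree two}

The split graph $\spl(G)$ has vertex set $V(G)\sqcup E(G)$. The set $V(G)$ is a
clique, and each $e\in E(G)$ is adjacent just to its two endpoints. If
$|V(G)|\ge4$, then $V(G)$ is the set of vertices of degree greater than two, so
$\spl(G)$ determines $G$ up to isomorphism.

\begin{theorem}\label{thm:split}
There are connected simple graphs $G,H$ such that $\spl(G)\not\cong\spl(H)$ and
$\LH_{\spl(G)}=\LH_{\spl(H)}$. In particular, these split graphs have equal
$U$-polynomials and equal loopy polynomials.
\end{theorem}

\begin{proof}
There are $1+1+2+4+9=17$ rooted trees with at most four edges. Put $N=16$ and
choose pairwise non-isomorphic ones $g_1,\dots,g_N$. Define an alternating
rotor $B$ as follows. For each $\gamma\in A_N$ take a new path with $N+1$
vertices, and join them, in order, to the terminals
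$\gamma(1),\gamma(1),\gamma(2),\dots,\gamma(N)$. Let
$G=B[g_1,g_2,g_3,\dots,g_N]$ and $H=B[g_2,g_1,g_3,\dots,g_N]$.

The terminals are the vertices of degree greater than three in $B$. An
automorphism of $B$ therefore induces a permutation $\pi$ of the terminals and
permutes the paths. The repeated terminal fixes the direction of each path, so
$\pi\gamma\in A_N$ for all $\gamma\in A_N$, and $\pi$ is even. The graph $B$ is
the $2$-core of both $G$ and $H$. An isomorphism $G\to H$ would thus restrict
to an automorphism of $B$, and the attached trees would force $\pi=(1\,2)$.
Hence $G\not\cong H$ and $\spl(G)\not\cong\spl(H)$.

Let $Z$ be the partition function of the model of Potts type with
$|V(\spl(G))|$ colors and indeterminate $w_c,\theta_c$. For a graph of this
order, $Z$ records how many vertex partitions have each multiset of pairs
(block size, number of induced edges). These numbers form the extended
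polychromate, which determines $U^{\ext}$~\cite[Corollary~4.6]{MN} and hence
$\LH$. So it suffices to prove $Z(\spl(G))=Z(\spl(H))$.

Summing over the color of a stable vertex whose neighbors have colors $c$ and
$d$ gives the factor
\[
  T'_{cd}=\omega+a_c+a_d+\delta_{cd}\,w_c(\theta_c-1)^2,
  \qquad \omega=\sum_cw_c ,
\]
where $\delta_{cd}$ is the Kronecker symbol. Let $Z'$ be the partition function
of the spin model with edge weights $T'_{cd}$ and new indeterminate vertex
weights $\xi_c$. Then $Z(\spl(G))$ is obtained from $Z'(G)$ by replacing each
monomial $\prod_c\xi_c^{n_c}$ with $\prod_cw_c^{n_c}\theta_c^{\binom{n_c}2}$.
It remains to prove $Z'(G)=Z'(H)$.

Put $b_c=\xi_cw_c(\theta_c-1)^2$. In the new model, the signature of a rooted
tree with $m$ edges, evaluated at the color $c$, is a polynomial of total
degree at most $m$ in $a_c$ and $b_c$, with coefficients independent of $c$.
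This follows by induction. Joining trees at their roots multiplies their
signatures, and attaching a new root by an edge replaces a signature $f$ by
\[
  c\longmapsto\sum_d\xi_dT'_{cd}f(d)
  =\sum_d\xi_d(\omega+a_d)f(d)+a_c\sum_d\xi_df(d)+b_cf(c).
\]
The sixteen signatures $[g_i]$ therefore lie in a space of dimension at most
$\binom62=15$. Lemma~\ref{lem:det} gives $Z'(G)=Z'(H)$.
\end{proof}

\section{Outlook}\label{sec:outlook}

\subsection{Small examples}

By Theorem~\ref{thm:21} and the census in~\cite[Proposition~8.5]{KNSV}, the
smallest simple graphs with equal $U$ and distinct $U^{\ext}$ have between $12$
and $21$ vertices. For simple graphs with equal $\LL$ and distinct $U$ we have
only the very large examples given by Theorem~\ref{thm:realization}.

\begin{problem}
For each implication in~\eqref{eq:conj}, find the least order of a simple
counterexample.
\end{problem}

\subsection{The scope of the criterion}

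The only specialization at which Theorem~\ref{thm:realization} directly
controls the cofactor is $\iota$. Remark~\ref{rem:hypothesis} shows that
determination is not linear for every target invariant.

\begin{problem}
Characterize the specializations $\psi$ for which the conclusion of
Theorem~\ref{thm:criterion} holds. Is the chromatic polynomial among them?
\end{problem}

The two graphs obtained from an alternating rotor always have the same degree
sequence. The method therefore does not decide whether $\LL$ determines the
degree sequence of a graph with loops~\cite[Problem~11.3]{KNSV}. Our examples
also have many cycles, so they leave open the restriction of~\eqref{eq:conj} to
unicyclic graphs, studied in~\cite[Section~9.2]{KNSV}.

\begin{thebibliography}{99}
\small

\bibitem{BPR} B.~Bollob\'as, L.~Pebody and O.~Riordan,
\emph{Contraction-deletion invariants for graphs},
J. Combin. Theory Ser. B \textbf{80} (2000), 320--345.

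\bibitem{Bry} T.~Brylawski, \emph{Intersection theory for graphs},
J. Combin. Theory Ser. B \textbf{30} (1981), 233--246.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman,
\emph{An optimal lower bound on the number of variables for graph
identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{Crew} L.~Crew, \emph{A note on distinguishing trees with the chromatic
symmetric function}, Discrete Math. \textbf{345} (2022), 112682.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz and A.~Schrijver,
\emph{Reflection positivity, rank connectivity, and homomorphism of graphs},
J. Amer. Math. Soc. \textbf{20} (2007), 37--51.

\bibitem{GP} M.~Guay-Paquet, \emph{A modular relation for the chromatic
symmetric functions of $(3+1)$-free posets}, arXiv:1306.2400.

\bibitem{KNSV} A.~Kirillov, G.~Nenashev, B.~Shapiro and A.~Vaintrob,
\emph{The loopy polynomial: from Tutte's universal $V$-function to bizonotopal
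geometry}, arXiv:2609.07728.

\bibitem{Loe} M.~Loebl, \emph{Chromatic polynomial, $q$-binomial counting and
colored Jones function}, Adv. Math. \textbf{211} (2007), 546--565.

\bibitem{LS} M.~Loebl and J.-S.~Sereni, \emph{Isomorphism of weighted trees and
Stanley's isomorphism conjecture for caterpillars},
Ann. Inst. Henri Poincar\'e D \textbf{6} (2019), 357--384.

\bibitem{Mar} K.~Markstr\"om, \emph{From the Ising and Potts models to the
general graph homomorphism polynomial}, arXiv:1401.6335.

\bibitem{MN} C.~Merino and S.~D.~Noble, \emph{The equivalence of two graph
polynomials and a symmetric function},
Combin. Probab. Comput. \textbf{18} (2009), 601--615.

\bibitem{NW} S.~D.~Noble and D.~J.~A.~Welsh, \emph{A weighted graph polynomial
from chromatic invariants of knots},
Ann. Inst. Fourier \textbf{49} (1999), 1057--1087.

\bibitem{OS} R.~Orellana and G.~Scott, \emph{Graphs with equal chromatic
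symmetric functions}, Discrete Math. \textbf{320} (2014), 1--14.

\bibitem{Tu1} W.~T.~Tutte, \emph{A ring in graph theory},
Proc. Cambridge Philos. Soc. \textbf{43} (1947), 26--40.

\bibitem{Tu2} W.~T.~Tutte, \emph{Codichromatic graphs},
J. Combin. Theory Ser. B \textbf{16} (1974), 168--174.

\bibitem{Val} L.~G.~Valiant, \emph{Completeness classes in algebra},
Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\end{thebibliography}

\end{document}
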